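\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cl}{\mathcal C}
\newcommand{\bo}{\mathbf o}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{M\"obius inversion and the scaling limit of the oriented percolation incipient infinite cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of van der Hofstad's theorem that the incipient infinite cluster of spread-out oriented percolation above $4+1$ dimensions scales to infinite canonical super-Brownian motion, with a polynomial error for every $r$-point function. No estimate on the critical model is assumed. A single identity for the M\"obius function of the relation ``is connected to'' gives the Gaussian limit of the two-point function, the existence of the incipient infinite cluster, and an approximate branching property. The branching property determines all higher-point functions, so that no expansion around a branch point is needed. The same argument applies to incipient infinite branching random walk.
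\end{abstract}

\section{Introduction}

Large critical clusters in high dimensions resemble critical branching random walk, and their scaling limit is super-Brownian motion (SBM). A cluster that is forced to be infinite should accordingly scale to SBM conditioned to live forever. Van der Hofstad \cite{H06} named this process \emph{infinite canonical super-Brownian motion} (ICSBM), and proved that it is the limit of the incipient infinite cluster (IIC) of spread-out oriented percolation in spatial dimensions $d>4$.

The deduction in \cite{H06} is brief because it rests on three substantial papers. These are the inductive analysis of the two-point function \cite{HS02}, a lace expansion for the $r$-point functions with its diagrammatic estimates \cite{HS03}, and a further expansion that constructs the IIC \cite{HHS02}. Van der Hofstad and Sakai \cite{HSa10} later simplified the second step, still by expanding around the first branch point. The aim of this paper is to prove the theorem without any of these results. From percolation theory we use the BK and Harris inequalities, and the equivalence of the two usual definitions of the critical point.

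The proof has three parts. In the first (Section~\ref{sec-bounds}), we bound the critical two-point function by a second moment argument. In the second (Section~\ref{sec-mobius}), we regard a configuration as a partial order. Its M\"obius function cuts a connection exactly into a past, a short middle piece and a future. The estimate on the middle piece is the only sum over laces in the paper. In the third (Section~\ref{sec-higher}), we cut just one of the connections in an $r$-point function. This gives, up to a small error, an identity that the moments of SBM satisfy exactly. The identity makes the second moment of the population almost additive in time, which produces the vertex factor, and it then determines all higher moments. The results are stated in Section~\ref{sec-results}, and Section~\ref{sec-brw} treats branching random walk.

\section{The incipient infinite cluster and ICSBM}
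\label{sec-results}

\subsection{The moment measures of ICSBM}

An $r$-point function has $l=r-1$ arguments. For $B\subseteq J=\{1,\dots,l\}$ we write $B^c=J\setminus B$, $\vec k_B=(k_j)_{j\in B}$ and $k_B=\sum_{j\in B}k_j$. The vector $\vec t_B-s$ has components $t_j-s$, $j\in B$. A function with a negative time argument is zero.

Let $\N_0$ be the canonical measure of SBM $(X_t)$, and let
$\hat M_{\vec t}(\vec k)=\N_0\big(\prod_j\int e^{ik_j\cdot x}X_{t_j}(dx)\big)$. With unit branching and diffusion rates, $\hat M_t(k)=e^{-t|k|^2/2d}$, and for $l\ge2$ \cite{Dyn88},
\begin{equation}\label{Mrec}
\hat M_{\vec t}(\vec k)=\int_0^{\min_j t_j}\hat M_s(k_J)\sum_{1\in B\subsetneq J}
\hat M_{\vec t_B-s}(\vec k_B)\,\hat M_{\vec t_{B^c}-s}(\vec k_{B^c})\,ds .
\end{equation}
By induction, $\hat M$ is locally Lipschitz in $\vec t\in[0,\infty)^l$, is positive when all times are positive, and satisfies
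\begin{equation}\label{Mscale}
\hat M_{m\vec t}(\vec k/\sqrt m)=m^{l-1}\hat M_{\vec t}(\vec k),\qquad
\hat M_{t,\dots,t}(\vec0)=l!\,(t/2)^{l-1}.
\end{equation}

The total mass $X_s(1)$, $s>0$, is a martingale with mean one under $\N_0$ \cite[Section~II.7]{Per02}. ICSBM is the probability measure that has density $X_s(1)$ with respect to $\N_0$ on events up to time $s$. The Fourier transforms of its moment measures are therefore
\begin{equation}\label{Minf}
\hat M_{\infty;\vec t}(\vec k)=\hat M_{s,\vec t}(0,\vec k)\qquad\text{for any }s\ge\max_jt_j .
\end{equation}

\subsection{Model and main results}

Sites are points $\bx=(x,n)\in\Z^d\times\Z_+$, and $\bo=(0,0)$. The bonds from $(x,n)$ to $(y,n+1)$ form the $n$th \emph{layer}. Bonds are occupied independently, with probability $pD(y-x)$. Here $D=D_L$ is a probability distribution with the symmetries of $\Z^d$ and variance $\sigma^2=\sum_x|x|^2D(x)$. We put $\beta=L^{-d}$ and assume that, for constants $C,\eta,\epsilon>0$,
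\begin{equation}\label{D}
\begin{gathered}
\|D\|_\infty\le C\beta,\qquad \sum_x|x|^{2+2\epsilon}D(x)<\infty,\\
|\hat D(k)|\le1-\eta\quad\text{for }k\in[-\pi,\pi]^d\text{ with }\|k\|_\infty\ge1/L,
\end{gathered}
\end{equation}
where $\hat f(k)=\sum_xe^{ik\cdot x}f(x)$. These conditions are part of Assumption~D of \cite{HS02}, which is the hypothesis in \cite{H06}. We may suppose that $\epsilon\le1/16$.

We write $\by\to\bz$ if $\by=\bz$ or an oriented occupied path leads from $\by$ to $\bz$. Let $\Cl(\by)=\{\bz:\by\to\bz\}$, and let $N_n(\by)$ be the number of sites of $\Cl(\by)$ at time $n$. Put $N_n=N_n(\bo)$ and $\chi_n=\Eb N_n$. The critical value is $p_c=\sup\{p:\sum_n\chi_n<\infty\}$, which is also the threshold for an infinite cluster \cite{AB87}. At $p=p_c$, the IIC is defined on cylinder events by
\begin{equation}\label{IIC}
\Pb_\infty(E)=\lim_{n\to\infty}\Eb\big[I[E]N_n\big]/\chi_n,
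\end{equation}
where $I[E]$ is the indicator of $E$. The $r$-point functions $\tau_{\vec n}(\vec x)$ and $\rho_{\vec n}(\vec x)$ are the probabilities, under $\Pb$ and $\Pb_\infty$ respectively, that $\bo\to(x_j,n_j)$ for all $j\in J$.

The main result is \cite[Theorem~4.3]{H06}, together with the existence of the IIC.

\begin{theorem}\label{thm-main}
Let $d>4$ and $p=p_c$. There are $L_0$ and $\delta\in(0,1)$, depending only on $d$ and the constants in \eqref{D}, such that the following holds for $L\ge L_0$. The limit \eqref{IIC} exists and extends to a probability measure. There are $A,V,v\in(0,\infty)$ such that, for all $l\ge1$, $\vec t\in(0,\infty)^l$ and $\vec k\in\R^{dl}$,
\begin{equation}\label{main}
\hat\rho_{\lfloor m\vec t\rfloor}\big(\vec k/\sqrt{v\sigma^2m}\big)
=(A^2Vm)^l\,\hat M_{\infty;\vec t}(\vec k)\,[1+O(m^{-\delta})].
\end{equation}
Let $X_{m,t}$ give mass $(A^2Vm)^{-1}$ to $x/\sqrt{v\sigma^2m}$ for each $(x,\lfloor mt\rfloor)\in\Cl(\bo)$. Under $\Pb_\infty$, the finite-dimensional distributions of $(X_{m,t})_{t>0}$ converge to those of ICSBM.
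\end{theorem}

We say that an estimate holds \emph{at scale $n$} if, for each fixed $l$ and $R$, it is uniform in $n\ge1$, in integer times $n_j\le n$, and in $\vec k$ with $\sum_j|k_j|\le R/\sqrt n$. On the way to Theorem~\ref{thm-main} we prove the following form of the main result of \cite{HS03}.

\begin{theorem}\label{thm-tau}
In the setting of Theorem~\ref{thm-main}, for $l\ge2$ and at scale $n$,
\[
\hat\tau_{\vec n}\big(\vec k/\sqrt{v\sigma^2}\big)=A(A^2V)^{l-1}\hat M_{\vec n}(\vec k)+O(n^{l-1-\delta}).
\]
\end{theorem}

Throughout, $L$ is large. Constants $C$ may depend on $l$, but not on $L$ or $p$. Constants in $O(\cdot)$ may also depend on $D$ and $R$. The BK inequality states that $\Pb(E\circ E')\le\Pb(E)\Pb(E')$ for increasing events witnessed by finite sets of occupied bonds, where $E\circ E'$ requires disjoint witnesses. The Harris inequality states that an increasing and a decreasing event are negatively correlated. See \cite{Gri99} for both.

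\section{Bounds on the critical cluster}
\label{sec-bounds}

In this section, we prove the a priori bounds used later. The exponents $7/3$ and $5/4$ below are convenient substitutes for the true ones.

\subsection{The two-point function}

Let $S_q(n)=\sum_x|x|^q\tau_n(x)$.

\begin{prop}\label{prop-bounds}
For $p=p_c$, $n\ge1$ and $2\le q\le17/8$,
\begin{gather}
1\le\chi_n\le1+C\beta,\qquad \|\tau_n\|_\infty\le C\beta n^{-7/3},\label{bounds1}\\
S_q(n)\le Cn^{5/4}S_q(1),\qquad \Eb N_n^2\ge n/32.\label{bounds2}
\end{gather}
\end{prop}

Since the layers are independent, $\tau_{a+b}\le\tau_a*\tau_b$. We first show that this inequality turns a bound on $\chi_n$ into pointwise decay.

\begin{lemma}\label{lem-sup}
There is a $K\in(1,2^{1/8}]$, independent of $L$ and $p$, such that $\sup_n\chi_n\le K$ implies $\|\tau_n\|_\infty\le C\beta n^{-7/3}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2$ so large that $j=\lceil m^{0.48}\rceil$ satisfies
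\[
1/(2j^2)<\eta,\qquad 2j^{-5}+e^{-(m-1)/(2j^2)}\le\tfrac12m^{-7/3},
\]
and put $K=2^{1/(4m)}$. Let $p>0$, $\nu_n=pD*\tau_{n-1}$ and $\phi=(\hat\nu_n/\hat\nu_n(0))^2$. Then $\phi$ is a characteristic function with $0\le\phi\le\hat D^2$. By \eqref{D}, the set
\[
G=\{k\in[-\pi,\pi]^d:\phi(k)\ge1-1/(2j^2)\}
\]
lies in $[-1/L,1/L]^d$, so $jG\subseteq[-\pi,\pi]^d$ when $L\ge j$. Since $1-\cos j\theta\le j^2(1-\cos\theta)$, we have $\phi\ge1/2$ on $jG$. Thus $|G|\le2j^{-d}\int\phi$, with integrals taken over $[-\pi,\pi]^d$. Integrating separately over $G$ and its complement gives
\[
\int\phi^m\le\big(2j^{-d}+e^{-(m-1)/(2j^2)}\big)\int\phi\le\tfrac12m^{-7/3}\int\phi .
\]
Now $\tau_n\le\nu_n$ and $\nu_{a+b}\le\nu_a*\tau_b$, so $\nu_{mn}\le\nu_n^{*m}$. Also $\hat\nu_n(0)=\chi_1\chi_{n-1}\le K^2$. Parseval's identity therefore gives $\|\nu_{mn}\|_2^2\le m^{-7/3}\|\nu_n\|_2^2$. As $\|\nu_1\|_2^2\le C\beta$ and $\|\nu_{a+b}\|_2\le K\|\nu_a\|_2$, it follows that $\|\nu_n\|_2^2\le C\beta n^{-7/3}$ for all $n$. Finally, $\|\tau_n\|_\infty\le\|\nu_{\lfloor n/2\rfloor}\|_2\|\nu_{\lceil n/2\rceil}\|_2$ for $n\ge2$, and $\tau_1=pD$.
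\end{proof}

The bound $C\beta n^{-7/3}$ then also holds for a convolution of two or three two-point functions of total duration $n$, by taking the supremum of the longest one.

\begin{proof}[Proof of Proposition~\ref{prop-bounds}]
Suppose that $\chi^*(p)=\sup_n\chi_n\le K$. For $0\le t<n$, let $Z_t(x)$ be the number of bonds in layer $t$ that lie on an occupied path from $\bo$ to $(x,n)$. Then
$\sum_x\Eb Z_t(x)=\chi_t\chi_1\chi_{n-t-1}\ge\chi_t\chi_{n-t}$.
Paths through two different such bonds are bond-disjoint between their last meeting time $a\le t$ and their first meeting time $b>t$. By BK,
\[
\sum_x\Eb[Z_t(x)(Z_t(x)-1)]\le K^2\sum_{a\le t<b}\|\tau_{t-a}*\tau_1*\tau_{b-t-1}\|_2^2
\le C\beta\sum_{m\ge1}m\cdot m^{-7/3}.
\]
Since $I[Z=1]\ge Z-Z(Z-1)$ for integers $Z\ge0$, we obtain
\begin{equation}\label{reverse}
\chi_n\ge\sum_x\Pb(Z_t(x)=1)\ge\chi_t\chi_{n-t}-C\beta .
\end{equation}
Taking $n=2t$ gives $\chi^*\ge(\chi^*)^2-C\beta$. Hence $\chi^*\le K$ implies $\chi^*\le1+C\beta<K$.

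Each $\chi_n$ is continuous in $p$, because counting paths in the monotone coupling gives $0\le\chi_n(p')-\chi_n(p)\le(p')^n-p^n$ for $p<p'$. On $[0,p']$ with $p'<p_c$, only finitely many $\chi_n$ can exceed $\chi_0=1$. So $\chi^*$ is continuous on $[0,p_c)$, and $\chi^*(0)=1$. It follows that $\chi_n\le1+C\beta$ for all $p<p_c$, and hence at $p_c$. In particular $p_c=\chi_1\le K$ and $p_cD\le1/2$. If $\chi_n(p_c)<1$ for some $n$, the same holds at some $p>p_c$, where submultiplicativity then gives $\sum_n\chi_n<\infty$. This is impossible, and \eqref{bounds1} follows.

By symmetry and the inequality $|x+y|^q+|x-y|^q\le2^{q-1}(|x|^q+|y|^q)$,
\[
S_q(a+b)\le2^{q-2}K\,(S_q(a)+S_q(b))\le2^{1/4}(S_q(a)+S_q(b)).
\]
Doubling $n$ thus multiplies $\max_{a\le n}S_q(a)$ by at most $2^{5/4}$, which gives the bound on $S_q$.

For a bond $e$, let $\underline e$ be its initial site, $\omega_e$ the indicator that it is occupied, and $p_e=\Eb\omega_e$. Put $F=\sum_eI[\bo\to\underline e](\omega_e-p_e)$, summed over the first $n$ layers. The terms are orthogonal, so $\Eb F^2\le K^2n\le2n$. The event $\{Z_t(x)=1\}$ says that layer $t$ contains an occupied pivotal bond for $\bo\to(x,n)$. By \eqref{reverse},
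\[
\Eb[N_nF]=\sum_{e,x}(1-p_e)\,\Pb\big(e\text{ is occupied and pivotal for }\bo\to(x,n)\big)\ge n/4.
\]
The Cauchy--Schwarz inequality gives $\Eb N_n^2\ge n/32$.
\end{proof}

From now on $p=p_c$, and in particular $\chi_n\le2$.

\subsection{Adding a point}

An event is \emph{$\kappa$-thin} if it is a union of events $\{W\text{ is occupied}\}$, where each $W$ is a finite set of bonds with at most $\kappa$ bonds in each layer. A random variable is $\kappa$-thin if it is a countable sum of indicators of $\kappa$-thin events. For example, $N_n(\by)$ is $1$-thin. The product of a $\kappa$-thin and a $\kappa'$-thin variable is $(\kappa+\kappa')$-thin, so the next lemma can be iterated. In our applications $\kappa$ is bounded in terms of $l$, and we just say \emph{thin}.

\begin{lemma}\label{lem-thin}
If $F$ is $\kappa$-thin, $\by=(y,s)$ and $n\ge s$, then
\[
\Eb[FN_n(\by)]\le2\big(1+\kappa(n-s)\big)\Eb F .
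\]
\end{lemma}

\begin{proof}
We may assume that $F$ is the indicator that one of $W_1,W_2,\dots$ is occupied. Let $E_i$ be the event that $W_i$ is the first occupied set in this list. Every site counted by $N_n(\by)$ is reached, without using bonds of $W_i$, either from $\by$ or from the top of a bond of $W_i$ between times $s$ and $n$. There are at most $1+\kappa(n-s)$ such starting sites. Given that $W_i$ is occupied, $E_i$ is a decreasing event of the other bonds. By the Harris inequality, each starting site contributes at most $2\Pb(E_i)$ to $\Eb[I[E_i]N_n(\by)]$. Now sum over $i$.
\end{proof}

Starting from $F=N_{n_i}$, for any $i\in J$, we obtain
\begin{equation}\label{tree}
|\hat\tau_{\vec n}(\vec k)|\le\Eb\prod_jN_{n_j}\le C\prod_{j\ne i}(n_j+1).
\end{equation}

\subsection{Discussion and notes}

The sharp bound $\|\tau_n\|_\infty\le C\beta n^{-d/2}$ is proved in \cite{HS02,HS03}. Dilating a level set of a characteristic function is an idea of Hal\'asz \cite{Hal77}, and the continuity argument in $p$ is the usual bootstrap \cite{Sla87}. Duminil-Copin and Panis \cite{DP24} and Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} obtain mean-field bounds for unoriented models by combining a convolution inequality with an approximate converse. Our use of \eqref{reverse} follows that strategy and, like \cite{DMPS26}, accepts a loss in the exponent. Lemma~\ref{lem-thin} is a form of the tree-graph inequality of Aizenman and Newman \cite{AN84}.

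\section{The M\"obius function of the cluster}
\label{sec-mobius}

\subsection{Cutting a connection}

Almost surely, only finitely many occupied bonds leave each site. The triangular matrix $\zeta(\by,\bz)=I[\by\to\bz]$ therefore has the inverse $\mu=\sum_{j\ge0}({\rm Id}-\zeta)^j$, its \emph{M\"obius function}. Explicitly, $\mu(\by,\bz)$ is the sum of $(-1)^j$ over all chains $\by=\bx_0\to\bx_1\to\dots\to\bx_j=\bz$ of distinct sites. It is determined by the occupied paths from $\by$ to $\bz$, and vanishes unless $\by\to\bz$.

We always write $\by=(y,s)$ and $\bz=(z,u)$. For $\bx=(x,n)$ and $0\le t<n$,
\begin{equation}\label{cut}
I[\bo\to\bx]=-\sum_{\by,\bz:\ s\le t<u}I[\bo\to\by]\,\mu(\by,\bz)\,I[\bz\to\bx].
\end{equation}
Indeed, the sum over $s\le t$ and all $u$ is zero, since $\mu\zeta={\rm Id}$. Its part with $u\le t$ equals $I[\bo\to\bx]$, since $\zeta\mu={\rm Id}$.

The three factors in \eqref{cut} depend on disjoint sets of layers. We next show that the middle factor is typically short.

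\begin{prop}\label{prop-mu}
For $s<u$ there are $3$-thin variables $\bar\mu(\by,\bz)\ge|\mu(\by,\bz)|$, covariant under translations and depending only on bonds between times $s$ and $u$, with the following property. Put $b_m(z)=\Eb\bar\mu(\bo,(z,m))$ and $b_m=\sum_zb_m(z)$. Then $b_1(z)=\tau_1(z)$, and for $2\le q\le17/8$,
\begin{equation}\label{b}
\sum_{m\ge2}m^{5/4}b_m\le C\beta,\qquad \sum_{m\ge2}\sum_z|z|^qb_m(z)\le C\beta S_q(1).
\end{equation}
\end{prop}

\begin{proof}
Take $\by=\bo$ and $\bz=(z,m)$. For $m=1$ we have $\mu=-\zeta$, and take $\bar\mu=\zeta$. Let $m\ge2$.

Fix a total order on $\Z^d$, and compare two paths with the same endpoints by their positions at the first time they differ. For an occupied path $\gamma$ from $\bo$ to $\bz$, call a time interval \emph{good} if the restriction of $\gamma$ to it is the least occupied path between its endpoints, and \emph{bad} otherwise. Subintervals of good intervals are good.

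Join consecutive sites of a chain by least paths. This identifies chains from $\bo$ to $\bz$ with pairs consisting of an occupied path $\gamma$ and a subdivision of $[0,m]$ into intervals that are good for $\gamma$. Hence
\[
\mu(\bo,\bz)=\sum_\gamma G_\gamma^{-1}(0,m),\qquad
G_\gamma(a,b)=I\big[a\le b\text{ and }[a,b]\text{ is good}\big].
\]
Each term lies in $\{-1,0,1\}$. To see this, put $\Sigma_a=\sum_{b=a}^mG_\gamma^{-1}(b,m)$, so that $\Sigma_m=1$ and $\Sigma_{m+1}=0$. If $a<m$ and $[a,a']$ is the longest good interval starting at $a$, then $G_\gamma G_\gamma^{-1}={\rm Id}$ gives $\Sigma_a=\Sigma_{a'+1}$. So every $\Sigma_a$ is $0$ or $1$, and the term is $\Sigma_0-\Sigma_1$.

A subdivision has only good pieces exactly when it has a division point in the interior of every minimal bad interval. If some time in $\{1,\dots,m-1\}$ lies in none of these interiors, then adding or removing it reverses the sign, and $\gamma$ contributes zero. Otherwise, choose a minimal family of minimal bad intervals $[s_i,t_i]$, $1\le i\le N$, whose interiors cover $\{1,\dots,m-1\}$. They form a \emph{lace}, meaning that
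\[
0=s_1<\dots<s_N,\qquad t_1<\dots<t_N=m,\qquad s_{i+1}<t_i,\qquad t_i\le s_{i+2}.
\]

Let $\gamma_i$ be the least occupied path from $\gamma(s_i)$ to $\gamma(t_i)$. We claim that $\gamma,\gamma_1,\dots,\gamma_N$ are bond-disjoint. If $\gamma_i$ met $\gamma$ at an interior time, then both would be least on either side of it, and they would agree on $[s_i,t_i]$. So $\gamma_i$ meets $\gamma$ only at its endpoints, and its first step is lower than the corresponding step of $\gamma$. If $\gamma_{i+1}$ shared a bond with $\gamma_i$, we could follow $\gamma_{i+1}$ through that bond and continue along $\gamma_i$. This would make $[s_{i+1},t_i]$ bad, contrary to minimality. The remaining pairs use different layers, and the claim follows.

Mark the times $1$, $s_i$ and $t_i$. They divide $[0,m]$ into at most $2N$ pieces. Each piece is a proper subinterval of some $[s_i,t_i]$, and so is good. In a given configuration, $\gamma$ is therefore determined by its sites at the marked times.

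Now define $\bar\mu(\bo,\bz)$ to be the number of ways to choose a lace and a site $\bx_a$ at each marked time $a$, with $\bx_0=\bo$ and $\bx_m=\bz$, such that the connections between consecutive chosen sites and the connections $\bx_{s_i}\to\bx_{t_i}$ all occur disjointly. This variable is $3$-thin, and we have shown that $|\mu|\le\bar\mu$.

Put $m_i=t_i-s_i$. Apply BK, and bound the probability of $\bx_{s_i}\to\bx_{t_i}$ by $\|\tau_{m_i}\|_\infty$. By \eqref{bounds1}, one lace contributes at most $\prod_i(C\beta m_i^{-7/3})$ to $b_m$. By \eqref{bounds2}, inserting $|z|^q$ multiplies this bound by at most $C(2N)^qm^{5/4}S_q(1)$. A lace with given lengths $m_i$ is determined by the overlaps $t_i-s_{i+1}$. The number of such laces is thus at most
\[
\prod_{i<N}\min(m_i,m_{i+1})\le\frac{\prod_im_i}{\max_im_i}.
\]
Since $m\le N\max_im_i$, both bounds in \eqref{b} follow from
\[
\sum_{N\ge1}N^4\Big(C\beta\sum_{a\ge1}a^{5/4-7/3}\Big)^N\le C\beta.\qedhere
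\]
\end{proof}

\subsection{Convergence of the two-point function}

Let $\pi_m(z)=-\Eb\mu(\bo,(z,m))$ for $m\ge1$. This function has the lattice symmetries, $\pi_1=pD$, and $|\pi_m(z)|\le b_m(z)$. We define $A$ and $v$ by
\begin{equation}\label{Av}
1/A=\sum_mm\hat\pi_m(0),\qquad v\sigma^2=A\sum_{m,z}|z|^2\pi_m(z).
\end{equation}
By \eqref{b}, both $A$ and $v$ are within $C\beta$ of $1$.

\begin{prop}\label{prop-2pt}
For each $R$, uniformly in $n\ge0$ and $n|k|^2\le R^2$,
\[
\hat\tau_n(k)=Ae^{-\lambda n}+O((n+1)^{-\epsilon}),\qquad\text{where }\lambda=v\sigma^2|k|^2/2d .
\]
\end{prop}

\begin{proof}
For $|\theta|<1$, let $T_k(\theta)=\sum_n\hat\tau_n(k)\theta^n$ and $\Pi_k(\theta)=\sum_m\hat\pi_m(k)\theta^m$. The expectation of \eqref{cut} with $t=0$ gives $T_k=1+\Pi_kT_k$. Since $\chi_n\ge1$, we must have $\Pi_0(1)=1$. Therefore
\[
(1-\theta)T_0(\theta)=\Big(1+\sum_{j\ge1}\theta^j\sum_{m>j}\hat\pi_m(0)\Big)^{-1}.
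\]
The norm $\|\sum_ja_j\theta^j\|=\sum_j(j+1)^{1/4}|a_j|$ is submultiplicative, and the sum over $j\ge1$ has norm at most $C\beta<1$. So the right side has finite norm. Its value at $\theta=1$ is $A$, and the partial sums of its coefficients are the $\chi_n$. Hence
\begin{equation}\label{chi}
\chi_n=A+O((n+1)^{-1/4}).
\end{equation}

Put $g_m=\hat\pi_m(0)-\hat\pi_m(k)$. By \eqref{b}, Taylor's theorem and the inequality $m^\epsilon|z|^2\le m^{1+\epsilon}+|z|^{2+2\epsilon}$,
\[
A\sum_mg_m=\lambda+O(|k|^{2+2\epsilon}),\qquad\sum_mm^\epsilon|g_m|=O(|k|^2).
\]
Splitting at $m=i/2$ and using \eqref{chi}, we find $\sum_{m\le i}g_m\chi_{i-m}=\lambda+O(|k|^2i^{-\epsilon})$ for $1\le i\le n$. The coefficient of $\theta^n$ in $T_k=T_0-T_0(\Pi_0-\Pi_k)T_k$ now gives
\[
\hat\tau_n(k)=A-\lambda\sum_{j<n}\hat\tau_j(k)+O((n+1)^{-\epsilon}).
\]
The sequence $Ae^{-\lambda n}$ satisfies the same relation. By the discrete Gronwall inequality, the two sequences differ by
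$O\big((n+1)^{-\epsilon}+\lambda e^{\lambda n}\sum_{j<n}(j+1)^{-\epsilon}\big)$. This proves the claim, as $\lambda n$ is bounded.
\end{proof}

\subsection{Discussion and notes}

Laces are due to Brydges and Spencer \cite{BS85}. Nguyen and Yang \cite{NY93,NY95} used them, with the Markov property, to derive a renewal equation and a Gaussian limit for oriented percolation. Proposition~\ref{prop-mu} is a lace estimate in this tradition. The chain formula for $\mu$ is Hall's (see \cite{Rot64}). Grouping chains by lexicographically least paths is the method of Babson and Hersh \cite{BH05}, whose minimal skipped intervals are our minimal bad intervals. Orderings of occupied paths also appear in expansions of $p_c$, for instance in \cite{Kaw25}. What matters below is that \eqref{cut} holds in each configuration, so it can be multiplied by any other observable without being derived again.

\section{The higher-point functions}
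\label{sec-higher}

For a family of functions $U_{\vec n}(\vec k)$, $l\ge1$, and for $0\le t\le n_1$, define
\[
(\Gamma_tU)_{\vec n}(\vec k)=\sum_{1\in B\subseteq J}U_{t,\vec n_{B^c}}(k_B,\vec k_{B^c})\,U_{\vec n_B-t}(\vec k_B).
\]
The moments of SBM satisfy
\begin{equation}\label{Mcut}
\hat M=\Gamma_t\hat M .
\end{equation}
Indeed, iterating \eqref{Mrec} writes $\hat M_{\vec n}(\vec k)$ as a sum over binary trees with leaf $j$ at height $n_j$, integrated over the heights of the branch points. An edge of length $a$ with the set $B$ of leaves above it has weight $e^{-a|k_B|^2/2d}$. Cut the path to leaf $1$ at height $t$, and let $B$ be the set of leaves above the cut. Up to null sets, this is a weight-preserving bijection onto the pairs of trees that make up $\Gamma_t\hat M$.

In this section, we show that oriented percolation satisfies \eqref{Mcut} approximately, and that this forces convergence to SBM.

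\subsection{An approximate branching property}

\begin{prop}\label{prop-cut}
For $l\ge2$ and $0\le t<n_1$, at scale $n$,
\begin{equation}\label{raw}
\hat\tau_{\vec n}(\vec k)=\sum_{1\in B\subseteq J}\ \sum_{s\le t<u\le n_1}
\hat\tau_{s,\vec n_{B^c}}(k_B,\vec k_{B^c})\,\hat\pi_{u-s}(k_B)\,\hat\tau_{\vec n_B-u}(\vec k_B)+O(n^{l-5/4}).
\end{equation}
\end{prop}

\begin{proof}
For a set $S$ of sites, let $Y_j(S)=\sum_{x:(x,n_j)\in S}e^{ik_j\cdot x}$. By \eqref{cut},
\begin{equation}\label{start}
\hat\tau_{\vec n}(\vec k)=-\sum_{\by,\bz}\Eb\Big[I[\bo\to\by]\,\mu(\by,\bz)\,Y_1(\Cl(\bz))\prod_{j\ge2}Y_j(\Cl(\bo))\Big],
\end{equation}
where $s\le t<u\le n_1$. The sum converges absolutely by Lemma~\ref{lem-thin} and Proposition~\ref{prop-mu}.

Fix $\by,\bz$. Take independent configurations $\omega,\omega'$, and use primes for quantities defined by $\omega'$. Let $\tilde\omega$ agree with $\omega$ on the bonds that start in $\Cl(\by)$, and with $\omega'$ on the others. Revealing one layer at a time shows that $\tilde\omega$ has law $\Pb$, so we may evaluate the summand of \eqref{start} in $\tilde\omega$. Its first three factors become $I[\by\in\Cl'(\bo)]\,\mu(\by,\bz)\,Y_1(\Cl(\bz))$.

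When their product is nonzero, $\Cl(\bz)\subseteq\Cl(\by)$. Moreover, $\tilde\Cl(\bo)$ is then the disjoint union of $\Cl(\by)$ and the set of sites reached from $\bo$ by $\omega'$-paths avoiding $\Cl(\by)$. Hence
\[
\big|Y_j(\tilde\Cl(\bo))-Y_j(\Cl'(\bo))-Y_j(\Cl(\bz))\big|\le Q_j+Q_j',
\]
where $Q_j$ counts the sites of $\Cl(\by)\setminus\Cl(\bz)$ at time $n_j$, and
$Q_j'=\sum_{\bw\in\Cl(\by)\cap\Cl'(\bo)}N'_{n_j}(\bw)$.

Replace $Y_j(\tilde\Cl(\bo))$ by $Y_j(\Cl'(\bo))+Y_j(\Cl(\bz))$ for every $j\ge2$, and multiply out. Since $\omega'$, $\mu(\by,\bz)$ and $\Cl(\bz)$ are independent, the result is exactly the main term of \eqref{raw}. With $F=I[\by\in\Cl'(\bo)]\,\bar\mu(\by,\bz)N_{n_1}(\bz)$, the error is at most
\[
\sum_{j\ge2}\sum_{\by,\bz}\Eb\Big[F\,(Q_j+Q_j')\prod_{i\ne1,j}\big(N'_{n_i}(\bo)+N_{n_i}(\by)\big)\Big].
\]
We shall bound $FQ_j$ and $FQ'_j$ by sums of products of a thin function of $\omega$ and a thin function of $\omega'$. By Lemma~\ref{lem-thin}, the product over $i$ then costs a factor $Cn^{l-2}$. It remains to find such bounds whose means, summed over $\by,\bz$, are at most $Cn^{3/4}$.

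\smallskip\noindent\emph{The term $Q_j$.} If $n_j<u$, we use $Q_j\le N_{n_j}(\by)$. If $n_j\ge u$, a path from $\by$ to a site counted by $Q_j$ avoids $\Cl(\bz)$, and we use
\[
N_{n_1}(\bz)Q_j\le\sum_{z',x,x'}I[\by\to(z',u)]\;I\big[\{\bz\to(x,n_1)\}\circ\{(z',u)\to(x',n_j)\}\big].
\]
The last indicator is independent of the bonds before time $u$, and by BK its means sum over $x,x'$ to at most $4$. In either case, Lemma~\ref{lem-thin} shows that the resulting bound on $FQ_j$ has mean at most $C(u-s)\tau_s(y)b_{u-s}(z-y)$. There are at most $m$ pairs $(s,u)$ with $u-s=m$, so the total is at most $C\sum_{m\le n}m^2b_m\le Cn^{3/4}$.

\smallskip\noindent\emph{The term $Q_j'$.} Here $FQ'_j$ is the sum, over $\bw=(y+w,c)$ with $s\le c\le n_j$, of
\[
\Big(\bar\mu(\by,\bz)N_{n_1}(\bz)I[\bw\in\Cl(\by)]\Big)\Big(I[\by,\bw\in\Cl'(\bo)]\,N'_{n_j}(\bw)\Big).
\]
For fixed $z-y$ and $w$, the mean of the first factor does not depend on $y$. By Lemma~\ref{lem-thin}, its sum over $z-y$ and $w$ is at most $Cb_{u-s}(c-s+1)$. In the second factor, paths from $\bo$ to $\by$ and to $\bw$ have a last common site, at some time $a\le s$. By BK and \eqref{bounds1}, the mean of this factor, summed over $y$, is at most
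\[
4\sum_{a\le s}(\tau_{s-a}*\tau_{c-a})(w)\le C\sum_{a\le s}(c-a+1)^{-7/3}\le C(c-s+1)^{-4/3}.
\]
The total is at most $C\sum_mmb_m\sum_{i=1}^{n+1}i^{-1/3}\le Cn^{2/3}$.
\end{proof}

We now carry out the sum over $s$ and $u$. Define $U=\hat M$ for $l=1$, and $U_{\vec n}(\vec k)=A^{-1}\hat\tau_{\vec n}(\vec k/\sqrt{v\sigma^2})$ for $l\ge2$.

\begin{prop}\label{prop-U}
For $l\ge2$ and $0\le t\le n_1$, we have $U=\Gamma_tU+O(n^{l-1-\epsilon/2})$ at scale $n$.
\end{prop}

\begin{proof}
Put $h=\lceil\sqrt n\rceil$. Call an error in a function of $l$ times \emph{negligible} if it is $O(n^{l-1-\epsilon/2})$. By \eqref{tree}, if $l\ge2$ and some $n_j\le3h$, then $\hat\tau_{\vec n}$ is itself negligible. By \eqref{tree} and \eqref{b}, the terms of \eqref{raw} with $u-s>h$ sum to $O(n^{l-1}h^{-1/4})$, and we discard them.

We first claim that, for $l\ge2$, increasing one time by at most $h$ changes $\hat\tau_{\vec n}$ negligibly. By symmetry we may take this time to be $n_1$, and by the above we may assume that $n_1\ge2h$. Apply \eqref{raw} to the old and the new vector, with the same $t=n_1-2h$. The terms with $|B|\ge2$ are negligible, because their last factor has a time at most $3h$. In the terms with $B=\{1\}$, only $\hat\tau_{n_1-u}(k_1)$ changes. As $n_1-u\ge h$, Proposition~\ref{prop-2pt} bounds its change by $O(h^{-\epsilon}+h/n)$. This proves the claim.

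Suppose that $2h\le t\le n_1-2h$, and evaluate \eqref{raw} at $\vec k/\sqrt{v\sigma^2}$. We may replace the outer factors by $AU_{t,\vec n_{B^c}}$ and $AU_{\vec n_B-t}$, using the claim for a factor with several times and Proposition~\ref{prop-2pt} for a factor with one. By \eqref{b} and \eqref{Av}, the middle factors sum to
\[
\sum_{m\le h}m\hat\pi_m\big(k_B/\sqrt{v\sigma^2}\big)=1/A+O(h^{-1/4}+h/n),
\]
which proves the result for these $t$.

Any other $t$ is within $2h$ of $0$ or $n_1$. By the claim and the explicit form of $U$ for $l=1$, moving $t$ to that endpoint changes $\Gamma_tU$ negligibly. At the endpoint, one term of $\Gamma_tU$ equals $U_{\vec n}$, namely $B=J$ or $B=\{1\}$ respectively. Every other term has a factor with several times, one of them zero, and is negligible.
\end{proof}

\subsection{Convergence to the SBM moment measures}

The next lemma does not refer to the model.

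\begin{lemma}\label{lem-rigid}
Let $U_{\vec n}(\vec k)$ be symmetric in the pairs $(n_j,k_j)$ and equal to $\hat M$ for $l=1$. Let $\alpha\in(0,1)$, and suppose that for $l\ge2$, at scale $n$,
\begin{itemize}
\item[\rm(i)] $U=O(n^{l-1})$, and $U=O(n^{l-2})$ when some $n_j=0$;
\item[\rm(ii)] $U=\Gamma_tU+O(n^{l-1-\alpha})$ for $0\le t\le n_1$.
\end{itemize}
If $U=c^{l-1}\hat M+O(n^{l-1-\alpha})$ at scale $n$ for $l=2$, then the same holds for all $l$.
\end{lemma}

\begin{proof}
Put $\Delta=U-c^{l-1}\hat M$. Let $l\ge2$, and assume the conclusion for fewer than $l$ times. Fix $\vec k$ at scale $n$, and let $e(j)$ be the maximum of $|\Delta_{\vec n}(\vec k)|$ over $\vec n\in\{0,\dots,j\}^l$. We show that
\begin{equation}\label{double}
e(2j)\le2e(j)+O(j^{l-1-\alpha})\qquad(1\le j\le n).
\end{equation}
Let all times be at most $2j$ with, say, $n_1>j$. Subtract $c^{l-1}$ times \eqref{Mcut} from (ii), at scale $2j$ and with $t=j$. Unless $B=\{1\}$ or $B=J$, both factors have fewer than $l$ times. Therefore
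\[
|\Delta_{\vec n}|\le|\Delta_{j,n_2,\dots,n_l}|+|\Delta_{\vec n-j}|+O(j^{l-1-\alpha}).
\]
The second term is at most $e(j)$. To the first term, apply the same inequality for each remaining time that exceeds $j$. In these further steps one time already equals $j$, so the new second terms are $O(j^{l-2})$ by (i). We end with all times at most $j$, and \eqref{double} follows.

For $l\ge3$ we have $l-1-\alpha>1$. Iterating \eqref{double} from $e(1)=O(1)$ gives $e(n)=O(n^{l-1-\alpha})$, which advances the induction.
\end{proof}

For $l=2$, the proof of \eqref{double} uses only (i) and (ii), and is valid for every $c$.

\begin{proof}[Proof of Theorem~\ref{thm-tau}]
By \eqref{tree} and Proposition~\ref{prop-U}, (i) and (ii) hold with $\alpha=\epsilon/2$. It remains to treat $l=2$.

First take $\vec k=\vec0$, and put $f(a)=U_{a,a}=\Eb N_a^2/A$. For $a,b\ge1$, (ii) with $t=a$ gives
\[
f(a+b)=U_{a,a+b}+f(b)+O((a+b)^{1-\alpha}),\qquad U_{a+b,a}=f(a)+O((a+b)^{1-\alpha}).
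\]
Thus $f(a+b)=f(a)+f(b)+O((a+b)^{1-\alpha})$. Consecutive terms of the sequence $2^{-i}f(2^ia)$ differ by $O(2^{-i\alpha}a^{1-\alpha})$. So the sequence has a limit within $O(a^{1-\alpha})$ of $f(a)$. This limit is additive in $a$, and hence equals $ca$ for a constant $c$. By \eqref{bounds2}, $c>0$, and we define $V=c/A^2$. Since $\hat M_{n_1,n_2}(\vec0)=\min(n_1,n_2)$, we have shown that $\Delta_{n_1,n_2}(\vec0)=O(h^{1-\alpha})$ whenever $n_1,n_2\le h$.

Now take $\vec k$ at scale $n$, and let $n_1,n_2\le h=\lceil n^{1/4}\rceil$. By Lemma~\ref{lem-thin}, \eqref{bounds2} and Cauchy--Schwarz,
\[
\sum_{x_1,x_2}|x_j|\,\tau_{n_1,n_2}(x_1,x_2)\le Ch\sum_x|x|\tau_{n_j}(x)=O(h^2)\qquad(j=1,2).
\]
Replacing $\vec0$ by $\vec k$ therefore changes $U_{n_1,n_2}$ by $O(h^2/\sqrt n)=O(1)$. By \eqref{Mrec}, it changes $\hat M_{n_1,n_2}$ by $O(h^2/n)$. So $e(h)=O(h^{1-\alpha})$. Dividing \eqref{double} by $2j$ and iterating from $j=h$ gives $e(n)/n=O(h^{-\alpha})=O(n^{-\epsilon/8})$. Lemma~\ref{lem-rigid}, applied with the exponent $\delta=\epsilon/8$, completes the proof.
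\end{proof}

\subsection{Convergence of the IIC moment measures}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $n\ge1$, and for $u>n$ put
\[
H_u=-\sum_{s\le n}\sum_{y,z}I[\bo\to(y,s)]\,\mu((y,s),(z,u)).
\]
Then $|H_u|$ is bounded by a thin variable of mean at most $2\sum_{s\le n}b_{u-s}$. Let $F$ be either $\prod_{j=1}^lY_j(\Cl(\bo))$ with all $n_j\le n$, or the indicator of an event determined by the first $n$ layers. In the second case put $l=0$. By Lemma~\ref{lem-thin} and \eqref{b},
\begin{equation}\label{H}
\sum_{u>n}(u-n)^{1/4}\,\Eb|FH_u|\le Cn^l .
\end{equation}
In particular, $H=\sum_{u>n}H_u$ converges in $L^1$. By \eqref{cut} with $t=n$,
\begin{equation}\label{FN}
\Eb[FN_{n'}]=\sum_{n<u\le n'}\Eb[FH_u]\,\chi_{n'-u}\qquad(n'>n).
\end{equation}
By \eqref{chi} and dominated convergence, $\Eb[FN_{n'}]/\chi_{n'}\to\Eb[FH]$. So the limit \eqref{IIC} exists, and it extends to a probability measure by Kolmogorov's theorem. This measure agrees with $H\,d\Pb$ on cylinder events of the first $n$ layers, and hence on the $\sigma$-algebra they generate. For the first choice of $F$, it follows that $\hat\rho_{\vec n}(\vec k)=\Eb[FH]$.

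Take $n'=2n$ in \eqref{FN}. Using \eqref{chi} for $u\le3n/2$, and \eqref{H} for the remaining terms, we obtain
\[
\hat\rho_{\vec n}(\vec k)=A^{-1}\hat\tau_{2n,\vec n}(0,\vec k)+O(n^{l-1/4}).
\]
Let $n=Tm$ with $T\ge\max_jt_j$ an integer. Theorem~\ref{thm-tau}, \eqref{Mscale} and the Lipschitz continuity of $\hat M$ give
\[
\hat\rho_{\lfloor m\vec t\rfloor}\big(\vec k/\sqrt{v\sigma^2m}\big)=(A^2Vm)^l\big[\hat M_{2T,\vec t}(0,\vec k)+O(m^{-\delta})\big].
\]
By \eqref{Minf} and the positivity of $\hat M$, this is \eqref{main}.

By L\'evy's continuity theorem, every moment measure of $(X_{m,t})$ converges weakly to that of ICSBM. Convergence of the mean measures makes each sequence $(X_{m,t})_{m\ge1}$ tight in the space of finite measures. Also, all joint moments of the variables $\int f_j\,dX_{m,t_j}$ converge, for bounded continuous $f_j$. By \eqref{Mscale} and \eqref{Minf}, the $l$th moment of $X_t(1)$ under ICSBM is $(l+1)!(t/2)^l$. The limiting variables thus have exponential moments, and their joint law is determined by its moments. This identifies every subsequential limit.
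\end{proof}

\subsection{Discussion and notes}

Identity \eqref{Mcut} is a moment form of the immortal particle picture of Evans \cite{Eva93}: the path to leaf $1$ is the immortal particle, and it starts afresh at time $t$. Splicing two independent configurations along a cluster is a standard way to condition on that cluster. The passage from an almost additive function to an additive one is the doubling argument of Hyers \cite{Hye41}.

In \cite{HS03,HSa10}, $V$ is a sum of expansion coefficients attached to a branch point. Here it is defined by $A^3V=\lim_n\Eb N_n^2/n$. The constants $A,V,v$ agree with those in \cite{H06,HS03}, since the two- and three-point asymptotics determine them. The theorem in \cite{H06} asserts \eqref{main} for some $\delta\in(0,1)$, and we have not optimised this exponent. The expansions give a larger one.

For unoriented percolation, Blanc-Renaudie and Hutchcroft \cite{BRH26} and Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS26} have recently derived the asymptotics of the higher-point functions from known two-point asymptotics and mixing estimates for large clusters. Our argument uses the independence of the layers, and does not apply to that model.

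\section{Incipient infinite branching random walk}
\label{sec-brw}

We close with the other model for which \cite{H06} proves convergence to ICSBM. Consider branching random walk in any dimension, with an offspring law of mean one, variance $\sigma_p^2>0$ and all moments finite. Let its step distribution $D$ have the lattice symmetries, variance $\sigma^2>0$ and $2+2\delta$ moments, for some $\delta\in(0,1)$. We define $N_n$, $\Pb_\infty$, $\tau$, $\rho$ and $X_{m,t}$ as before, counting particles with multiplicity.

\begin{theorem}
The conclusions of Theorem~\ref{thm-main} hold for this model, with $A=v=1$, $V=\sigma_p^2$ and the given $\delta$.
\end{theorem}

\begin{proof}
Define $U$ as before. We have $\Eb[N_{n+1}^l\mid N_n]=N_n^l+O(N_n^{l-1})$, so $\Eb N_n^l=O(n^{l-1})$ by induction on $l$. H\"older's inequality then gives (i) of Lemma~\ref{lem-rigid}.

In an $l$-tuple of particles, let $B$ index those that descend from, or equal, the time-$t$ ancestor of the first. The branching property gives
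\[
\hat\tau_{\vec n}(\vec k)=\sum_{1\in B\subseteq J}\hat\tau^*_{t,\vec n_{B^c}}(k_B,\vec k_{B^c})\,\hat\tau_{\vec n_B-t}(\vec k_B),
\]
where $\tau^*$ counts only tuples in which no other entry descends from, or equals, the first. Taking $n_1=t$ and using (i) shows that $\hat\tau^*=\hat\tau+O(n^{l-2})$ for each $l$. Also, $\hat D(k/\sigma)^j=\hat M_j(k)+O(n^{-\delta})$ at scale $n$. Hence (ii) holds with $\alpha=\delta$.

Summing over the generation of the last common ancestor gives
\[
\hat\tau_{n_1,n_2}(\vec k)=\sigma_p^2\sum_{j<\min(n_1,n_2)}\hat D(k_1+k_2)^j\hat D(k_1)^{n_1-j}\hat D(k_2)^{n_2-j}+O(1).
\]
Comparison with the integral \eqref{Mrec} yields $U=\sigma_p^2\hat M+O(n^{1-\delta})$ for $l=2$, so Lemma~\ref{lem-rigid} applies. Since $N_n$ is a martingale, \eqref{IIC} exists and $\hat\rho_{\vec n}(\vec k)=\hat\tau_{2n,\vec n}(0,\vec k)$ when all $n_j\le n$. We conclude as in the proof of Theorem~\ref{thm-main}.
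\end{proof}

\end{document}
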